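# When a vacancy binds its symmetry-protected mode in a non-Hermitian system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing a site from a chiral or particle-hole symmetric lattice leaves an unpaired mode, but symmetry does not say where that mode lives. We answer this question for chiral lattices with a point gap, in any dimension, with any number of orbitals and with gap-preserving disorder. If the winding vector $w$ of $\det H$ is nonzero, a finite density of bulk vacancies have their zero modes exponentially confined to the boundary. This holds for every local termination that does not itself carry zero modes in proportion to its area, and our lower bound on the density is attained. If $w=0$, every finite region has a termination of polylogarithmic range in which all bulk vacancies bind their modes, whatever the strong topological invariants. For particle-hole symmetry, we prove that a real line gap guarantees localized modes of imaginary energy.

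## I. Introduction and Motivation

Non-Hermitian Hamiltonians describe lattices with gain, loss or nonreciprocal hopping. Their spectra may avoid a point or a line of the complex plane, and a point gap supports winding numbers with no Hermitian analogue [1]. These numbers underlie the skin effect, in which eigenstates pile up at an open boundary [2].

Defects give a local probe of such systems. Wu and Hou [3] observed that a vacancy leaves an unpaired eigenvalue, which is zero under chiral symmetry and imaginary under particle-hole symmetry. From numerical results for two models, they concluded that the mode sits at the vacancy in both trivial and topological phases. They also proposed that protection depends on the parity of the number of vacancies. Their pairing argument fixes the energy of the mode, but not its position.

Later work treats parts of the position problem. The skin effect can delocalize topological modes in specific models [4]. Vacancy states have been solved in periodic chains [5], and computed and measured in periodic two-dimensional lattices [6]. In one dimension, winding makes the open-boundary Green's function grow exponentially [7,8]. In higher dimensions, amplification has been analyzed through singular values [9] and, for one-way hopping, through amoebas [10]. Ref. [11] relates point-gap topology to the boundary dependence of limiting spectral densities. To our knowledge, no earlier result counts the affected vacancies for arbitrary shapes and terminations, or constructs a binding termination whenever the winding vanishes.

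In this work we do both, and obtain a necessary and sufficient condition for binding. Section II gives the general theory. Sections III and IV apply it to the Su-Schrieffer-Heeger (SSH) chain and to photonic graphene, and Sec. V discusses its scope. The longer proofs are in the appendices.

## II. Chiral and particle-hole symmetries in open samples

### A. Hosts and samples

Each cell of $\mathbb Z^d$ contains $n$ sites of sublattice A and $n$ sites of sublattice B. Distances between sites are those between their cells, in the maximum norm. We write $1_U$ for the projection onto a set $U$. The *host* is a bounded operator

$$H=\begin{pmatrix}0&D_A\\ D_B&0\end{pmatrix},\qquad \sigma_zH\sigma_z=-H, \tag{1}$$

with hopping range $R\ge1$ and a point gap at zero, meaning that $G=H^{-1}$ is bounded. Disorder is allowed. We assume only that a norm-continuous path of such operators joins $H$ to a translation-invariant $H^0$. Using the Bloch convention $D^0(k)=\sum_rD^0_{0,r}e^{ik\cdot r}$, define

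$$\nu^{A,B}_j=\frac1{2\pi i}\int_0^{2\pi}dk_j\,\partial_{k_j}\log\det D^0_{A,B}(k),\qquad w=\nu^A+\nu^B . \tag{2}$$

Thus $w$ is the winding vector of $\det H^0$. The *span* $W_j$ is the least integer such that each site $x$, together with all $y$ for which $H_{xy}\ne0$, fits in a slab of width $W_j$ in direction $j$.

We use the Combes–Thomas estimate [12],

$$\|1_UG1_{U'}\|\le Ce^{-\kappa\,\mathrm{dist}(U,U')}. \tag{3}$$

It holds because conjugation by $e^{\kappa\varphi}$, with $\varphi$ bounded and 1-Lipschitz, changes $H$ by $O(\kappa)$ in norm. The constants $C,\kappa>0$ are uniform along the path.

Let $\Omega$ be any finite set of cells. The *depth* $\mathrm{dep}\,x$ is the distance from $x$ to the complement of $\Omega$. Let $\chi_s$ project onto depths greater than $s$, and let $\partial_s\Omega$ be the set of cells of depth $1,\dots,s$.

Fix constants $b\ge R$ and $M$. A *sample* is a chiral matrix $H_\Omega$ on a set of sites in $\Omega$, such that:

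- all sites deeper than $b$ are present, and all matrix elements involving them are those of the host;
- $\|H_\Omega\|\le M$, and the hopping range is at most some $\ell\ge R$.

In the boundary layer, sites may be missing and couplings are otherwise arbitrary. We write $z=\dim\ker H_\Omega$, and $L_j$ for the number of values taken by $x_j$ on $\Omega$. From now on, constants depend only on the host with its path, $b$ and $M$.

Extend a vector $\psi$ on the sample by zero. Then $r=H\psi-H_\Omega\psi$ is supported at depth at most $b$, and $\|r\|\le C\|\psi\|$. Since $\psi=GH_\Omega\psi+Gr$,

$$\|\chi_s(\psi-GH_\Omega\psi)\|\le Ce^{-\kappa s}\|\psi\| . \tag{4}$$

### B. Chiral symmetry

With vacancies on a set $V$, a (right) zero mode is a vector $\psi$ that vanishes on $V$ and has $H_\Omega\psi$ supported on $V$. Suppose $z=0$, so that the sublattices have equal size. Removing $N_A$ and $N_B$ sites from them makes the blocks rectangular and leaves at least $|N_A-N_B|$ zero modes. This count is classical [13]. It already shows that two vacancies on the same sublattice do not split. A single vacancy at $x$ has exactly one zero mode, $H_\Omega^{-1}|x\rangle$. We now determine where these modes live.

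**Theorem 1 (expulsion).** There are constants $C,C_0$ with the following property. For every sample, every integer $h\ge C_0\log(2|\Omega|)$ and every direction $j$, there is a set of $N$ sites deeper than $h$, with

$$W_jN\ \ge\ |w_j|\,|\Omega|-C\big(|\partial_{2h}\Omega|+\ell\,|\partial_b\Omega|+zL_j\big), \tag{5}$$

such that, for a vacancy at any one of them, every zero mode obeys

$$\|\chi_s\psi\|\le C\big(e^{-\kappa s}+e^{-\kappa h/2}\big)\|\psi\|\qquad\text{for all }s\ge0. \tag{6}$$

If the sample contains all sites of $\Omega$, the same holds with $\nu^A_j$ in place of $w_j$ and all $N$ sites on sublattice A, and likewise for B.

We say that these vacancies *expel* their modes. Take a cube of side $L$ with $\ell=o(L)$ and $z=o(L^{d-1})$, and put $h=\lceil\varepsilon L\rceil$. If $w_j\neq0$, then per cell at least $|w_j|/W_j-C\varepsilon-o(1)$ vacancy positions give a mode whose weight near the vacancy is exponentially small in $L$. The proof is in Appendix A. Appendix C shows that the density $|w_j|/W_j$ is attained.

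**Theorem 2 (binding).** Suppose $w=0$. For suitable $b$ and $M$ depending only on the host, every finite $\Omega$ carries an invertible sample with

$$\ell\le C\log^{d+1}(2|\Omega|),\qquad \|H_\Omega^{-1}\|\le C|\Omega| . \tag{7}$$

If $d\le2$ or $n=1$, both right-hand sides can be replaced by constants. For any vacancy set $V$ in this sample, all of depth at least $s_0$, every zero mode obeys

$$\|1_{\{\mathrm{dist}(\cdot,V)>s\}}\psi\|\le C\big(e^{-\kappa s}+\|H_\Omega^{-1}\|e^{-\kappa s_0}\big)\|\psi\|\qquad\text{for all }s\ge0 . \tag{8}$$

Appendix B constructs the sample. Equation (8) holds for any invertible sample, as follows. Put $f=H_\Omega\psi$, which is supported on $V$, and $u=\chi_{b+R}Gf$. Then $H_\Omega u=Hu$, so Eq. (3) gives

$$\|H_\Omega u-f\|=\|H(1-\chi_{b+R})Gf\|\le Ce^{-\kappa s_0}\|f\|.$$

Hence $\|\psi-u\|\le C\|H_\Omega^{-1}\|e^{-\kappa s_0}\|f\|$. Equation (8) follows from the decay of $Gf$ and from $\|f\|\le M\|\psi\|$.

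On a cube of side $L$, say that a vacancy *binds* if some zero mode has at least half its norm within distance $\log L$ of it.

**Corollary.** As $L\to\infty$, the following are equivalent.

1. $w=0$.
2. There are invertible samples with $\ell=O(\log^{d+1}L)$ in which every vacancy deeper than $C\log L$ binds.
3. There are samples with $\ell=o(L)$ and $z=o(L^{d-1})$ in which all but $o(L^d)$ vacancy positions bind.

Theorem 2 gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Theorem 1, with $h=\lceil\varepsilon L\rceil$ and small $\varepsilon$, gives $3\Rightarrow1$.

### C. Particle-hole symmetry

We now drop Eq. (1). The following complement uses zeros of the local Green's function, as in the Hermitian theory [14], and a signature count familiar from indefinite linear algebra [15].

**Theorem 3.** Let $H$ be a bounded finite-range operator on a finite or infinite set of lattice sites, with no spectrum on the imaginary axis. Remove a finite set $V$ of $N_A+N_B$ sites.

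(a) If $\sigma_zH^*\sigma_z=-H$, where $*$ is complex conjugation, and $|V|$ is odd, there is an eigenstate with $\mathrm{Re}\,E=0$.

(b) If $\sigma_zH^\dagger\sigma_z=-H$, there are at least $|N_A-N_B|$ independent eigenstates with $\mathrm{Re}\,E=0$.

All these states decay exponentially away from $V$. The constants depend only on $d$, $R$, $\|H\|$ and $\sup_{y\in\mathbb R}\|(H-iy)^{-1}\|$.

*Proof.* For real $y$, consider the $|V|\times|V|$ matrix

$$m(y)=-i\,1_V(H-iy)^{-1}1_V=y^{-1}+O(y^{-2}). \tag{9}$$

The eigenstates of energy $iy$ are exactly $\psi=(H-iy)^{-1}f$ with $f\in\ker m(y)$. They have $|y|\le\|H\|$ and $\|f\|\le2\|H\|\|\psi\|$, so Eq. (3) for $H-iy$ gives the decay. The matrix $m$ is analytic and invertible for large $|y|$, so it is singular at finitely many real points.

In case (a), $\sigma_zm^*\sigma_z=m$, so $\det m$ is real. For odd $|V|$ it has opposite signs as $y\to\pm\infty$, and therefore has a zero.

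In case (b), $\sigma_zm$ is Hermitian. It has $N_A$ positive eigenvalues as $y\to+\infty$ and $N_B$ as $y\to-\infty$. Across each singular point this number changes by at most $\dim\ker m(y)$. ∎

Case (b) covers Hermitian hopping $T$ between the sublattices with an arbitrary gain and loss profile $i\gamma_x$. If $\|T^{-1}\|=1/\Delta$, the line gap is open whenever $\sup\gamma_x-\inf\gamma_x<2\Delta$. To see this, subtract the midpoint of the profile and use $\|(T+is)^{-1}\|\le1/\Delta$ for real $s$.

## III. Su-Schrieffer-Heeger model

### A. Chiral symmetry protected mode

The chain of Ref. [3] has

$$D_A=t_a+\lambda+t_{LR}e^{-ik}+t_be^{ik},\qquad D_B=t_a-\lambda+t_{LR}e^{ik}+t_be^{-ik}. \tag{10}$$

Take $t_{LR}>t_b\ge0$ and $t_a>\lambda>0$, and put $t=t_{LR}+t_b$. Both symbols trace ellipses, which gives three regimes.

For $t_a>t+\lambda$, both windings vanish. A Neumann series bounds the inverse of the plainly truncated chain, so all bulk vacancies bind.

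For $t_a<t-\lambda$, we have $\nu^B=-\nu^A=1$ and $w=0$. A suitable termination binds all modes. With complete cells, Theorem 1 shows that a finite fraction of the exact zero modes lie at the ends. In the Hermitian limit this is harmless. The vector $G|x\rangle$ remains an approximate zero mode, so it is nearly a combination of eigenstates of exponentially small energy.

For $|t_a-t|<\lambda$, we have $w=1$ and $W\le2$. In any invertible sample with $\ell=o(L)$, asymptotically at least a quarter of all vacancy positions expel their modes. For the parameters $\lambda=t_b=0.1$, $t_{LR}=1$ of Ref. [3], this window is $1.0<t_a<1.2$.

In this window the vacancy can fail to bind any in-gap state. Set $t_b=0$ and $\sqrt{t_{LR}^2+\lambda^2}<t_a<t_{LR}+\lambda$. The open chain is diagonally similar to a trivial Hermitian chain with intracell hopping $\bar t=\sqrt{t_a^2-\lambda^2}$ [2]. By interlacing of singular values, the vacancy mode is the only eigenstate with $|E|<\bar t-t_{LR}$. For a B vacancy in cell $x$, its amplitudes on sublattice A are

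$$\psi(x-m)\propto\big[-t_{LR}/(t_a-\lambda)\big]^m,\qquad m\ge0,$$

and they grow all the way to the end of the chain.

### B. Particle-hole symmetry protected mode

Adding $i\gamma\sigma_z$ to the chain gives a particle-hole symmetric Hamiltonian. The chiral vacancy mode lives on one sublattice, so it remains an eigenstate, now with energy $\pm i\gamma$. The conclusions above about its position carry over unchanged.

For $\lambda=0$, Theorem 3 applies to the infinite chain in both gapped phases. Any gain and loss profile that varies by less than $2\min_k|D_A(k)|$ leaves at least $|N_A-N_B|$ localized modes of imaginary energy.

## IV. Photonic graphene

For general nearest-neighbor hopping on the honeycomb lattice,

$$D_A=\alpha_0+\alpha_1e^{ik_1}+\alpha_2e^{ik_2},\qquad D_B=\beta_0+\beta_1e^{-ik_1}+\beta_2e^{-ik_2}. \tag{11}$$

The point gap is open exactly when, in each block, one amplitude exceeds the sum of the other two in modulus. According to which bond dominates, $\nu^A$ and $-\nu^B$ each equal $0$, $\hat e_1$ or $\hat e_2$.

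If the same bond dominates in both blocks, choose it as the intracell bond. A Neumann series then bounds $H_\Omega^{-1}$ for plain truncation to any set of cells, so all bulk vacancies bind. This covers the gapped bulk of Ref. [3].

If different bonds dominate, then $|w_j|=W_j=1$ for some $j$. Asymptotically, at least half of all vacancy positions expel their modes whenever the error terms in Eq. (5) are $o(|\Omega|)$. No choice of zigzag, armchair or disordered edge changes this. As in Sec. III B, for real hopping both conclusions also hold for the modes at $\pm i\gamma$ in the presence of staggered gain and loss.

## V. Discussion and conclusion

Chiral symmetry enters the proofs in an essential way only to pin the energy. Consider any finite-range Hamiltonian with a point gap at $E$, connected to a periodic one as in Sec. II A. Applied to $H-E$, Appendix A shows that nonzero winding forces $\|(H_\Omega-E)^{-1}|x\rangle\|>e^{\kappa h/2}$ for the number of sources in Eq. (5), whenever this inverse exists. Appendix B shows that zero winding permits a termination with polynomially bounded resolvent. Thus the winding vector is the only obstruction to removing exponential amplification by a local change of the boundary. In particular, the three-dimensional winding number is not an obstruction.

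The results have limits. They require a gap, and Theorem 1 concerns exact zero modes. Theorem 2 provides a suitable termination, while plain truncation can fail (Appendix C). We do not know whether bounded range always suffices when $d\ge3$ and $n\ge2$.

In summary, symmetry protects the energy of a vacancy mode, and the winding vector decides whether an open sample can keep all such modes at their vacancies.

## Appendix A: Counting across a cut

Let $D$ be $H$, $D_A$ or $D_B$, with winding vector $\nu$. In this appendix and the next, $G=D^{-1}$, and the rows and columns of $D$ are labeled by the same sites.

Let $\tilde D$ be a matrix with rows $X$ in $\Omega$ and a finite set of columns $Y$, both containing all sites deeper than $b$. Assume that it has norm at most $M$ and range at most $\ell$, and that its rows deeper than $b$ are restrictions of those of $D$. Then Eq. (4) holds with $\tilde D$ in place of $H_\Omega$.

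Put $\eta=|\Omega|e^{-\kappa h/2}$. By taking $C_0$ large, we can make $|\Omega|\eta$ as small as we like and ensure $h>b+R$. Call a row $x$ *tame* if $\tilde D\psi=|x\rangle$ has a solution with $\|\psi\|\le e^{\kappa h/2}$.

For a set of cells $F$, let $P=1_F$ and define

$$\Phi(F)=\mathrm{tr}\,\chi_h[D,P]G=\sum_{\mathrm{dep}\,x>h}\ \sum_yD_{xy}G_{yx}\,[1_F(y)-1_F(x)].$$

This is a nonunitary version of Kitaev's flow [16]. We also need two counts.

- $\mathcal N(F)$ is the number of non-tame sites $x$ deeper than $h$ such that $D_{xy}\neq0$ for some $y$ on the other side of $F$.
- $\mathcal E(F)$ is the number of cells that lie in $\partial_{2h}\Omega$ within distance $R$ of both $F$ and $F^c$, or in $\partial_b\Omega$ within distance $\ell$ of both.

**Lemma 1.** With $\tilde z=\max(\dim\ker\tilde D,\dim\mathrm{coker}\,\tilde D)$,

$$\big|\,|Y\cap F|-|X\cap F|-\mathrm{Re}\,\Phi(F)\big|\le\mathcal N(F)+\tilde z+C\mathcal E(F)+C\eta. \tag{A1}$$

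*Proof.* Every square matrix $T$ satisfies

$$\mathrm{Re\,tr}\,T\le\mathrm{rank}\,T+\|T-T^2\|_1, \tag{A2}$$

where $\|\cdot\|_1$ is the trace norm. Indeed, there are at most $\mathrm{rank}\,T$ nonzero eigenvalues, each obeys $\mathrm{Re}\,\lambda\le1+|\lambda-\lambda^2|$, and Weyl's inequality gives $\sum|\lambda-\lambda^2|\le\|T-T^2\|_1$.

Let $S$ be the set of rows that $D$ or $\tilde D$ couples to the other side of $F$. Let $S_0$ be its part deeper than $h$, and put $m=|S_0\cap F|$.

The operator $\Pi=DPG=P+[D,P]G$ is idempotent and maps $\ell^2(S)$ into itself. Its $S_0\times S_0$ block $T$ therefore satisfies

$$\mathrm{tr}\,T=m+\Phi(F),\qquad T-T^2=1_{S_0}\Pi1_{S\setminus S_0}\Pi1_{S_0}.$$

Summing column norms and using Eq. (3),

$$\|T-T^2\|_1\le C\sum_{x\in S_0}e^{-\kappa(\mathrm{dep}\,x-h)}\le C\mathcal E(F)+C\eta .$$

For each tame $x\in S_0$, choose a solution $\psi_x$ as in the definition. The rows of $\tilde D$ in $(X\cap F)\setminus S$ have entries only in $Y\cap F$, and they annihilate $P\psi_x$. Their rank is at least their number minus $\dim\mathrm{coker}\,\tilde D$. Since $|X\cap F\cap S|\le m+C\mathcal E(F)$, the vectors $P\psi_x$ span a space of dimension at most

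$$\rho=|Y\cap F|-|X\cap F|+m+C\mathcal E(F)+\dim\mathrm{coker}\,\tilde D .$$

Form $T'$ from $T$ by replacing each tame column $1_{S_0}DPG|x\rangle$ with $1_{S_0}DP\psi_x$. Then $\mathrm{rank}\,T'\le\rho+\mathcal N(F)$. By Eq. (4) with $s=h-R$, each column changes by at most $Ce^{-\kappa h/2}$. Hence $\|T-T'\|_1\le C\eta$.

Apply Eq. (A2) to $T'$. The terms $m$ cancel, leaving

$$\mathrm{Re}\,\Phi(F)\le|Y\cap F|-|X\cap F|+\mathcal N(F)+\dim\mathrm{coker}\,\tilde D+C\mathcal E(F)+C\eta.$$

The other half of Eq. (A1) is this inequality for $F^c$, because $\Phi(F^c)=-\Phi(F)$ and $|Y|-|X|+\dim\mathrm{coker}\,\tilde D=\dim\ker\tilde D$. ∎

**Lemma 2.** Let $\Omega_h$ be the set of cells deeper than $h$. Then

$$\Phi(F)=\sum_j\nu_j\sum_{x\in\Omega_h}[1_F(x+\hat e_j)-1_F(x)]+O\big(\mathcal E(F)+\eta\big). \tag{A3}$$

*Proof.* First let $D$ be translation invariant, and put $J(r)=\mathrm{tr}(D_{0,r}G_{r,0})$. Averaging $-i\,\mathrm{tr}(G\,\partial_{k_j}D)$ over the Brillouin zone gives $\nu_j=\sum_rr_jJ(r)$. Moreover,

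$$\Phi(F)=\sum_rJ(r)\sum_{x\in\Omega_h}[1_F(x+r)-1_F(x)].$$

Telescope each bracket along a monotone path of unit steps. A step $\pm\hat e_j$ contributes $\pm$ the inner sum of Eq. (A3), taken over a translate of $\Omega_h$ by at most $R$. Undoing the translation affects only cells with depth within $R$ of $h$ that are adjacent to the other side of $F$. There are at most $\mathcal E(F)$ such cells. This proves Eq. (A3) in the periodic case.

In general, take the path to the periodic operator to be piecewise linear. Along it, $\dot\Pi=[Z,\Pi]$, where $Z=\dot DG$ has exponentially decaying entries. Write $\Pi=P+Q$. Since $[Z,P]$ has zero diagonal,

$$\dot\Phi=\sum_{\mathrm{dep}\,x>h\ge\mathrm{dep}\,y}(Z_{xy}Q_{yx}-Q_{xy}Z_{yx}).$$

The entries of $Q$ decay exponentially, and its nonzero rows lie within $R$ of both $F$ and $F^c$. Terms whose row index of $Q$ lies in $\partial_{2h}\Omega$ sum to $O(\mathcal E(F))$. All other terms have $|x-y|>h$ and sum to $O(\eta)$. Integrating along the path completes the proof. ∎

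*Proof of Theorem 1.* Take $D=H$ and $\tilde D=H_\Omega$, so that $X=Y$ and $\tilde z=z$. Let $F_t=\{x_j\le t\}$, and let $a_t$ be the number of cells of $\Omega_h$ with $x_j=t$. The two lemmas give

$$|w_j|\,a_t\le\mathcal N(F_t)+z+C\mathcal E(F_t)+C\eta .$$

Sum over the at most $L_j$ values of $t$ with $a_t>0$. Each non-tame site is counted at most $W_j$ times, and

$$\sum_t\mathcal E(F_t)\le2R|\partial_{2h}\Omega|+2\ell|\partial_b\Omega|,\qquad \sum_ta_t=|\Omega|-|\partial_h\Omega|.$$

This proves Eq. (5) for the number $N$ of non-tame sites deeper than $h$.

A zero mode for a vacancy at such a site satisfies $H_\Omega\psi=c|x\rangle$. As $x$ is not tame, $|c|\le e^{-\kappa h/2}\|\psi\|$. Equation (4) now gives Eq. (6).

For complete cells, repeat the count with $D=D_A$ or $D_B$. A row that is not tame for its block is not tame for $H_\Omega$. ∎

## Appendix B: Constructing the termination

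Reassigning one B orbital of each cell to the cell displaced by $u$ changes $(\nu^A,\nu^B)$ to $(\nu^A+u,\nu^B-u)$. When $w=0$, the choice $u=-\nu^A$ makes both vanish. We work with the new cells and the new range $R$, and use only the cells of $\Omega$ deeper than $|u|$. The result is a sample on the original $\Omega$, with $b$ and $\ell$ increased by constants.

It remains to treat each block $D$ separately, with $\nu=0$ and complete cells. We first select columns by maximal volume [17], then relabel them by a short-range matching, in the spirit of Ref. [18].

*Selecting columns.* Let $X$ be the set of all sites of $\Omega$, and let $Y_0$ consist of those deeper than $R$. The matrix $\Lambda=1_XD$ has $O(|\Omega|)$ nonzero columns and the right inverse $G1_X$. For $v$ supported on $Y_0$ we have $\Lambda v=Dv$, so $\|v\|\le\|G\|\|\Lambda v\|$. In particular, the columns in $Y_0$ extend to a basis.

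Among column sets $Y\supset Y_0$ with $|Y|=|X|$, choose one that maximizes $|\det\Lambda_Y|$. Put $X'=X\setminus Y_0$ and $Y'=Y\setminus Y_0$. By Cramer's rule and maximality, every entry of $1_{Y'}\Lambda_Y^{-1}\Lambda$ has modulus at most one. Multiplying by the right inverse gives $\|1_{Y'}\Lambda_Y^{-1}\|\le C|\Omega|$.

Write $\Lambda_Y^{-1}f=v_0+v'$, with the two parts supported on $Y_0$ and $Y'$. Then $\|v_0\|\le\|G\|\,\|f-\Lambda v'\|$. Hence

$$\|\Lambda_Y^{-1}\|\le C|\Omega|. \tag{B1}$$

*Local balance.* Apply Appendix A to $\tilde D=\Lambda_Y$, with $b=\ell=R$ and $h=\lceil C_0\log(2|\Omega|)\rceil$. For large $C_0$, Eq. (B1) makes every site tame. Since $\nu=0$, Lemmas 1 and 2 give, for every $F$,

$$|Y'\cap F|\ge|X'\cap F|-C_1\mathcal E(F)-\tfrac12 . \tag{B2}$$

*Matching.* Fix a nonempty $Z\subset X'$. Let $F_s$ be the set of cells within distance $s$ of $Z$, and put $g(s)=|X'\cap F_s|-|Z|$. This function is nondecreasing and lies between $0$ and $n|\Omega|$. Define

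$$K=(2R+1)(4h+1)^d,\qquad \tau=\lceil2C_1K\rceil,\qquad s_k=k(\tau+R+2h),\quad k\ge1 .$$

Consider the $\tau$ integers $s\in[s_k,s_k+\tau)$. A cell counted by $\mathcal E(F_s)$ has distance from $Z$ within $R$ of $s$, so it is counted for at most $2R+1$ of them. It also lies within $2h$ of a cell of depth one. That cell has distance between $1$ and $s_{k+1}$ from $Z$, so it contributes to $g(s_{k+1})$. Therefore

$$\sum_s\mathcal E(F_s)\le K\,g(s_{k+1}),$$

and some $s$ in this interval has $C_1\mathcal E(F_s)\le g(s_{k+1})/2$.

The integer $g$ cannot more than double at every step. So some $k\le1+\log_2(n|\Omega|+1)$ has $g(s_{k+1})\le2g(s_k)$. For the corresponding $s$, we get $C_1\mathcal E(F_s)\le g(s)$, and Eq. (B2) gives $|Y'\cap F_s|\ge|Z|$. Here $s\le C\log^{d+1}(2|\Omega|)$, uniformly in $Z$.

Hall's marriage theorem now gives a bijection $\pi:X'\to Y'$ that moves no site farther than this bound. Extend $\pi$ by the identity on $Y_0$, and set

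$$(D_\Omega)_{xy}=D_{x,\pi(y)},\qquad x,y\in X .$$

This matrix is $\Lambda_Y$ with its columns relabeled, so it obeys Eq. (B1) and has norm at most $\|D\|$. Its elements agree with those of $D$ whenever $x$ or $y$ is deeper than $2R$. This proves Eq. (7).

*Bounded range.* Suppose $n=1$ or $d\le2$. A symbol with $\nu=0$ is then homotopic to the identity, since its determinant has a continuous logarithm and $SU(n)$ is 2-connected. Approximating the homotopy by trigonometric polynomials joins $D$ to $1$ through invertible finite-range operators.

Subdividing this path gives $D=(1+Z_q)\cdots(1+Z_1)$, where $\|Z_i\|\le\frac12$ and each $Z_i$ has exponentially decaying entries. On $\ell^2(X)$, define

$$D'=(1+1_XZ_q1_X)\cdots(1+1_XZ_11_X),$$

so that $\|D'^{-1}\|\le2^q$. Every term of $D'-1_XD1_X$ passes through a site outside $\Omega$. Its entries are therefore bounded by $Ce^{-\kappa'(|x-y|+\mathrm{dep}\,x+\mathrm{dep}\,y)}$ for some $\kappa'>0$.

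Discard the entries of this difference for which $|x-y|>\ell$ or either depth exceeds $b$. By the Schur test, large constants $\ell$ and $b$ make the discarded part smaller than $2^{-q-1}$ in norm. The resulting block has inverse of norm at most $2^{q+1}$. This completes the proof of Theorem 2. ∎

## Appendix C: Sharpness

Take $n=1$, $D_B=1$ and $D_A=e^{ipk_1}+\epsilon e^{-iqk_1}$, with integers $p\ge1$, $q\ge0$ and $0<\epsilon<1$. Then $w_1=p$ and $W_1=p+q$. Truncate plainly to a cube whose side $L$ is a multiple of $W_1$.

The block $D_A$ splits into bidiagonal matrices, according to the residue of the row coordinate $x_1$ modulo $W_1$. For residues $1,\dots,q$, the rows read $\psi_i+\epsilon\psi_{i-1}$, and the vacancy mode decays. For the other $p$ residues they read $\epsilon\psi_i+\psi_{i+1}$, and the mode grows toward the boundary. Every B vacancy has a single-site mode. The density of expelling positions thus tends to $p/(p+q)=|w_1|/W_1$, as in Theorem 1.

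The conditions on $z$ and $\ell$ are also needed. At $\epsilon=0$, every bulk vacancy has a single-site zero mode, while $z=pL^{d-1}$. Periodic closure has $\ell$ of order $L$ and a bounded inverse, so all bulk vacancies bind.

Finally, take $D_A=\mathrm{diag}(e^{ik}+\epsilon,\,e^{-ik}+\epsilon)$ and $D_B=1$. Here $\nu^A=\nu^B=0$, yet plain truncation gives two decoupled chains in which every deep A vacancy expels its mode. The freedom to choose the termination in Theorem 2 is therefore necessary.
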